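# Optimal Exclusion Depends on the Number of Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study optimal auctions of one object that can be delivered in $K$ versions to $N$ buyers with multidimensional private values. Kushnir and Michelson (2022) conjecture that the set of types excluded by the optimal auction does not depend on $N$. I disprove the conjecture with two independent values that are uniform on $[a,a+1]$. For every $0<a\le1$ and every $N\ge2$, no optimal auction has the exclusion region that is optimal for one buyer. A second result gives, for any $K$, necessary and sufficient conditions for optimality of the exclusive-buyer auction of Belloni, Lopomo, and Wang (2010). If that auction is optimal for one $N\ge2$, it is optimal for every $N$. Applications classify when it is optimal under independent uniform values. These results go beyond the sufficient conditions of Alaei et al. (2013) and Haghpanah and Hartline (2015).

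## 1 Introduction

One object is for sale in several versions, and each of $N$ buyers privately knows his value for every version. With a single version and symmetric buyers, the optimal auction excludes the same types however many buyers attend (Myerson, 1981). With several versions, lotteries can be profitable even against one buyer (Thanassoulis, 2004; Pavlov, 2011), and much of the evidence for several buyers is numerical. Belloni, Lopomo, and Wang (2010) found that a simple format performs very well: the seller auctions the exclusive right to buy from a price list. Kushnir and Michelson (2022, Conjecture 3) conjectured that Myerson's invariance survives, so that the optimal exclusion region is the same for $N=1,2,3,\dots$. Their simulations support this across a range of distributions.

This study refutes the conjecture and determines when the exclusive-buyer auction is exactly optimal. Both results use coordinates like those of Chen (2026), who describes a type by the gaps between its ranked values and computes information rent along one gap while holding the others fixed. He also separates the best attainable value from the shortfalls of the alternatives, a decomposition I adapt for the second result. His critical values are constants, and he uses them to verify menus for one buyer. Mine vary with the remaining gaps and with the probability of winning. Perturbation arguments yield necessary conditions for auctions.

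My first main result shows that competition changes the exclusion region for two i.i.d. uniform values (Theorem 1). The proof does not require the optimal auction, for which I have no closed form. It derives two incompatible bounds on the shadow cost of serving types near the exclusion boundary.

My second main result characterizes optimality of the exclusive-buyer auction for any number of versions and any price list (Theorem 2). The conditions do not involve $N$, so they identify environments in which the conjecture is true. When all versions carry the same margin, the central condition is a stochastic order on shortfalls (Proposition 2).

**Example 1 (Uniform values on $[1,2]^2$).** With one buyer and zero costs, the seller charges $4/3$ for either version and excludes the square $[1,4/3]^2$. With two or more buyers, no optimal auction has this exclusion region.

**Related literature.** Alaei et al. (2013) show that a second-price auction for the buyer's favorite version is optimal when values are i.i.d. uniform on an interval starting at zero. Haghpanah and Hartline (2015) extend this to distributions in which value ratios are positively correlated with the favorite value, and give a partial converse for perfectly correlated values. Their observation that the candidate mechanism pins down the virtual value of the favorite underlies my Condition 1. Theorem 2 is an equivalence for a given distribution, and it allows unequal margins.

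The exclusive-buyer auction is a scoring auction. Zheng (2000) and Asker and Cantillon (2008, 2010) study such auctions with multidimensional types. My treatment of feasibility as a convex cost follows Kolesnikov et al. (2022), and the boundary form of revenue follows Manelli and Vincent (2006). Kolesnikov et al. (2022) and Okada and Mikami (2026) study several additive objects, a different model from the one here.

**Paper organization.** Sections 2 and 3 present the model and its reduced form. Section 4 studies exclusion, Section 5 characterizes exact optimality, and Section 6 gives applications. The Appendices contain the remaining proofs.

## 2 Primitives and definitions

### 2.1 Environment

The seller can serve at most one buyer. Version $j\in\{1,\dots,K\}$ costs $c_j$, and $K\ge2$. Value vectors $v\in\mathbb R^K$ are i.i.d. across buyers, with a Lebesgue density and a finite mean. Write $x=v-c$ for net values. All parties are risk neutral and have outside option zero.

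An auction is *optimal* if it maximizes expected profit among all Bayesian incentive-compatible (IC) and interim individually rational (IR) mechanisms, including lotteries. Its *exclusion region* is the set of types at which every buyer's interim probability of winning is zero. Sets that differ by a null set are identified.

### 2.2 Scores and shortfalls

The *exclusive-buyer auction* with prices $p\in\mathbb R^K$ is a second-price auction, with reserve zero, for the right to buy one version at those prices. Let $m=p-c$ be the margins. A buyer's *score* and *shortfalls* are
$$t=\max_j(x_j-m_j),\qquad \omega=t\mathbf 1-(x-m)\ge0 .$$
It is weakly dominant to bid $t$ when $t>0$ and to abstain otherwise. The winner picks the almost surely unique version $i$ with $\omega_i=0$. Let $\ell=x_i\mathbf 1-x=\omega+m_i\mathbf 1-m$ be the vector of surplus losses from supplying another version instead.

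## 3 Mechanisms and the reduced form

Let $\mathcal U$ be the cone of convex, nondecreasing, nonnegative Lipschitz functions on $\mathbb R^K$. For $u\in\mathcal U$, define
$$Q_u=\mathbf 1\cdot\nabla u,\qquad \Pi(u)=\mathbb E[x\cdot\nabla u-u],\qquad s_u(k)=\Pr(Q_u>k).$$
For $\alpha\in[0,1]$, set
$$A_u(\alpha)=\int_0^\infty\min\{\alpha,s_u(k)\}\,dk,\qquad B(\alpha)=\frac{1-(1-\alpha)^N}{N}.$$
Thus $A_u(\alpha)$ is the largest value of $\mathbb E[Q_u\mathbf 1_S]$ over events $S$ of probability $\alpha$.

**Lemma 1 (Reduced form).** *The interim utilities of buyer-symmetric IC and IR auctions are the functions $u\in\mathcal U$ with $A_u\le B$. Profit is $N\Pi(u)$. With $V$ uniform on $[0,1]$, the constraint is equivalent to*
$$\mathbb E(Q_u-k)^+\le\mathbb E(V^{N-1}-k)^+\quad\text{for all }k\ge0. \tag{1}$$

*Proof.* IC and IR hold exactly when interim utility is nonnegative and convex, with the interim allocation as a subgradient (Rochet, 1987). A winning probability $Q$ is symmetrically implementable exactly when $\mathbb E[Q\mathbf 1_S]\le B(\Pr S)$ for all $S$ (Border, 1991). The winner can then be given version $j$ with probability $\partial_ju/Q_u$. Finally, the two sides of (1) are $\max_\alpha\{A_u(\alpha)-k\alpha\}$ and $\max_\alpha\{B(\alpha)-k\alpha\}$, and $A_u$ and $B$ are concave and nondecreasing. ∎

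Averaging over buyers preserves profit and the exclusion region, so buyer-symmetric auctions suffice.

## 4 Rank-gap decomposition and the exclusion region

In this section, $K=2$, costs are zero, and the two values are independent and uniform on $[a,a+1]$ with $0<a\le1$. Optimal auctions exist by the Arzelà–Ascoli theorem. Define
$$y=\max\{v_1,v_2\}-a,\qquad g=|v_1-v_2|.$$
The pair $(y,g)$ has density $2$ on $\{0\le g\le y\le1\}$. In Chen's coordinates, $g$ is the first rank gap, and raising $y$ at fixed $g$ raises the terminal gap.

Write a label-symmetric function as $u(y,g)$, so that $Q_u=\partial_yu$. For any such Lipschitz function, the divergence theorem gives
$$\Pi(u)=2\int_0^1\Big[(a+1)u(1,g)-a\,u(g,g)-3\int_g^1u(y,g)\,dy\Big]dg. \tag{2}$$

**Critical curves.** Call $P(k,g)=\int_0^kw_{k'}(g)\,dk'$, for $k,g\in[0,1]$, a *price surface* if two requirements hold:

1. The curves $w_k(g)\le1$ are bounded and nondecreasing in $k$.
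2. Each $P(k,\cdot)$ is concave, with slopes in $[0,k/2]$.

A type with gap $g$ will win with probability above $k$ when $y$ exceeds the critical value $w_k(g)$.

**Lemma 2 (Critical-curve representation).** *Every price surface defines, on the type space, a label-symmetric member of $\mathcal U$ by*
$$u(y,g)=\max_{k\in[0,1]}\{ky-P(k,g)\}=\int_0^1(y-w_k(g))^+dk.$$
*Every label-symmetric $u\in\mathcal U$ with $Q_u\le1$ and $u=0$ at $v=(a,a)$ arises in this way. Moreover,*
$$\Pi(u)=2\int_0^1\!\!\int_0^1\pi(w_k(g),g)\,dg\,dk,\qquad s_u(k)=2\int_0^1\big(1-\max\{w_k(g),g\}\big)dg, \tag{3}$$
*where $\pi(\cdot,g)$ is concave on $(-\infty,1]$, with left derivative*
$$\pi_w(w,g)=2-3\max\{w,g\}-a\mathbf 1\{w>g\}. \tag{4}$$

Charging one buyer $a+y$ for either version earns $J(y)=(a+y)(1-y^2)$. The maximizer $y_0\in[1/3,1/\sqrt3)$ solves $3y_0^2+2ay_0=1$. Let $Z=[a,a+y_0]^2$. Pavlov (2011) shows that this price is optimal. I also need uniqueness of the exclusion region.

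**Proposition 1 (One buyer).** *If $N=1$, every optimal mechanism has exclusion region $Z$.*

**Theorem 1 (Failure of exclusion invariance).** *Let $0<a\le1$ and $N\ge2$. No optimal auction has exclusion region $Z$. Hence Conjecture 3 of Kushnir and Michelson (2022) is false.*

The shape restrictions apply to $P$ and not to each curve $w_k$. The seller can therefore introduce a lottery at low winning probabilities and withdraw it at higher ones. With one buyer all curves coincide, and this freedom has no value. Competition spreads the curves apart. When $a>0$, a lottery costs less at the boundary of $Z$ than it does just above it, so the seller wants to tilt the boundary.

## 5 Exact optimality of exclusive-buyer auctions

Return to the general model and fix $p$. Let $H$ be the distribution function of the score, and let $\bar H=1-H$.

**Assumption 1 (Continuity).** The score has a positive continuous density $h$ on an interval $(\underline t,\bar t)\ni0$ of full probability. The conditional law of $(\omega,i)$ given $t$ is weakly continuous on that interval.

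Define
$$\varphi(z)=z+\mathbb E[m_i\mid t=z]-\frac{\bar H(z)}{h(z)},\qquad \rho=t+m_i-\varphi(t).$$
Let $\Psi$ be the set of nonnegative, convex, nonincreasing, Lipschitz $C^1$ functions on $\mathbb R^K$. For $\psi\in\Psi$ and $\omega\ge0$, both $\psi(\omega)$ and $-\omega\cdot\nabla\psi(\omega)$ lie in $[0,\psi(0)]$. Put
$$T_\psi(z)=\mathbb E\big[(\psi(\omega)-\ell\cdot\nabla\psi(\omega))\mathbf 1\{t>z\}\big],$$
$$G_\psi(z)=h(z)\,\mathbb E[\rho\,\psi(\omega)\mid t=z]-T_\psi(z).$$

To interpret $G_\psi(z)$, consider a seller who posts prices $p+z\mathbf 1$ to one buyer and bears an extra cost $\varphi(z)$ per sale. It is her marginal profit from lotteries and discounts that raise the buyer's rent in proportion to $\psi(\omega)$.

**Condition 1 (Regular score).** $\varphi(0)=0$, and $\varphi$ is nondecreasing on $[0,\bar t)$.

**Condition 2 (Monotone lottery gains).** For every $\psi\in\Psi$, the function $G_\psi$ is nonpositive and nondecreasing on $[0,\bar t)$.

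**Condition 3 (Lower-boundary rent).** For every $u\in\mathcal U\cap C^1$,
$$\mathbb E[(x\cdot\nabla u-u)\mathbf 1\{t<0\}]\le h(0)\,\mathbb E[\rho u\mid t=0].$$

**Theorem 2 (Exact optimality).** *Under Assumption 1, the following statements are equivalent.*

1. *The exclusive-buyer auction with prices $p$ is optimal for some $N\ge2$.*
2. *Conditions 1–3 hold.*
3. *The exclusive-buyer auction with prices $p$ is optimal for every $N\ge1$.*

Under these conditions, $\{t<0\}$ is an optimal exclusion region for every $N$. Example 1 shows that optimality for $N=1$ alone does not suffice.

**Proposition 2 (Equal margins).** *Suppose Assumption 1 holds and $m_1=\dots=m_K$. Condition 2 holds if and only if, for every $\psi\in\Psi$,*
$$z\mapsto\mathbb E[\psi(\bar H(z)\,\omega)\mid t=z]\quad\text{is nondecreasing} \tag{5}$$
*on $[0,\bar t)$. If (5) holds on $(\underline t,\bar t)$ and $\varphi\le0$ on $(\underline t,0)$, then Condition 3 also holds.*

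Requirement (5) says that the scaled shortfall $\bar H(t)\omega$ decreases with the score in the increasing concave order. Shortfalls may grow with the score, but no faster than $1/\bar H$.

## 6 Exact-optimality applications

**Proposition 3 (Identical uniform values).** *Let $K,N\ge2$, and let net values be i.i.d. uniform on $[a,a+1]$ with $a>-1$. An exclusive-buyer auction with equal margins is optimal if and only if $a\le0$ and the margin maximizes $m\Pr(\max_jx_j>m)$.*

The sufficiency part at $a=0$ is due to Alaei et al. (2013). Together with Theorem 1, the proposition locates the failure of the conjecture: for $K=2$ and $-1<a\le1$, a common optimal exclusion region for all $N$ exists exactly when $a\le0$.

**Proposition 4 (Two arbitrary uniform values).** *Let $K=2$ and $N\ge2$, and let net values be independent and uniform on arbitrary intervals. Suppose an exclusive-buyer auction sells each version with positive probability. It is optimal if and only if the intervals coincide, their lower endpoint is nonpositive, and both margins equal the maximizer in Proposition 3.*

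The main specification of Belloni, Lopomo, and Wang (2010) has net values uniform on $[5.1,7.1]\times[4,6]$. With continuous types, every exclusive-buyer auction that sells both versions is therefore strictly suboptimal there.

## 7 Concluding remark

With several versions, the optimal exclusion region can change as soon as a second buyer arrives. It need not change when an exclusive-buyer auction is optimal, and Theorem 2 identifies those cases. I do not compute the optimal auction of Example 1. Nor do I address the analogous conjecture for two additive objects, which Kushnir and Michelson attribute to Kushnir and Shourideh.

# Appendices

## A Proofs for the exclusion region

**Proof of Lemma 2.** Write
$$ky-P(k,g)=k\Big(\frac{v_1+v_2}{2}-a\Big)+\Big[\frac{kg}{2}-P(k,g)\Big].$$
The bracket is convex in $g$, with slopes in $[0,k/2]$. The expression is therefore convex and nondecreasing in $v$. So is its maximum over $k$, which is nonnegative because $k=0$ is allowed. Supporting affine functions extend this maximum to a member of $\mathcal U$.

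Conversely, the given $u$ vanishes for $y\le0$. Set $P(k,g)=\max_{y\le1}\{ky-u(y,g)\}$. This function is convex in $k$, with slopes in $[0,1]$, and $P(0,g)=0$. It is concave in $g$ because $u$ is jointly convex, and nondecreasing in $g$ because $u$ is nonincreasing in $g$.

At a fixed mean value $y-g/2$, a symmetric convex function is nondecreasing in $g$, and the constraint $y\le1$ tightens as $g$ rises. Hence $P(k,g)-kg/2$ is nonincreasing in $g$. Conjugation recovers $u$ because $0\le\partial_yu\le1$.

Substitution into (2) gives (3) and (4), with
$$\pi(w,g)=(a+1)(1-w)-a(g-w)^+-3\int_g^1(y-w)^+dy.\qquad∎$$

**Proof of Proposition 1.** Let $\sigma(g)=\pi_w(y_0,g)$. For $g<y_0$, it equals $(1-y_0)(3y_0-1)/(2y_0)\ge0$. For $g>y_0$, it equals $2-3g$. Also,
$$\int_0^1\sigma(g)\,dg=J'(y_0)/2=0. \tag{6}$$
Thus $\sigma$ changes sign once, from positive to negative, and $\int\sigma f\le0$ for every nondecreasing $f$.

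An optimal mechanism gives zero utility to $(a,a)$, since otherwise all payments could be raised. If it is label-symmetric, concavity of $\pi$ gives
$$\Pi(u)\le J(y_0)+2\int_0^1\sigma(g)[P(1,g)-y_0]\,dg\le J(y_0).$$
Since $\pi(\cdot,g)$ is strictly concave on $[g,1]$, equality requires $w_k(g)=y_0$ for almost all $k$ and almost all $g<y_0$. A concave nondecreasing function that is constant on $[0,y_0]$ is constant. Hence $P(k,g)=ky_0$ and $u=(y-y_0)^+$.

For any optimal $u$, the label average is therefore $(y-y_0)^+$. Since $0\le Q_u\le1$, it follows that $Q_u=0$ on $Z$ and $Q_u=1$ elsewhere, almost surely. ∎

**Proof of Theorem 1.** Suppose an optimal auction has exclusion region $Z$. Average it over buyers and labels to obtain an optimal $u$ with the same exclusion region. This $u$ is constant on $Z$, and optimality makes the constant zero. Its curves satisfy $w_k\ge y_0$, and $\inf_kw_k(g)=y_0$ for almost every $g<y_0$. Put
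$$e_k=w_k-y_0,\qquad D(k,g)=P(k,g)-ky_0,\qquad s_k=s_u(k),\qquad k_0=B'(s_0),$$
where $s_0=1-y_0^2$, so that $k_0>0$. Each $D(k,\cdot)$ is nonnegative, concave, and nondecreasing.

*Step 1: The shadow cost of feasibility.* The map $\tilde u\mapsto(A_{\tilde u}(\alpha)-B(\alpha))/\alpha$, extended continuously to $\alpha=0$, is convex from $\mathcal U$ into $C[0,1]$. At $\tilde u=0$, its value is at most $-1/N$ everywhere, so Slater's condition holds.

The multiplier theorem for convex programs (Luenberger, 1969, Section 8.3, Theorem 1) gives a finite measure $\nu\ge0$ on $[0,1]$ with two properties. First, the constraint binds on $\operatorname{supp}\nu$. Second, $u$ maximizes
$$\mathcal L(\tilde u)=\Pi(\tilde u)-\int_0^\infty C(s_{\tilde u}(k))\,dk,\qquad C(s)=\int\min\{1,s/\alpha\}\,d\nu(\alpha),$$
over $\mathcal U$. At $\alpha=0$, the integrand of $C$ is read as $\mathbf 1\{s>0\}$.

The function $C$ is concave and nondecreasing. Its right derivative at $s>0$ is $\kappa(s)=\int_{(s,1]}\alpha^{-1}d\nu(\alpha)$. Since $\Pi$ is unbounded on $\mathcal U$, we have $\nu\ne0$. Since $A_u$ is constant beyond $s_0$, we have $\operatorname{supp}\nu\subseteq[0,s_0]$. At $\alpha\in\operatorname{supp}\nu$, the concave function $A_u$ touches $B$ from below, so
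$$s_k\ge\alpha\text{ and }s_k>0\ \text{ if }k<B'(\alpha),\qquad s_k\le\alpha\ \text{ if }k>B'(\alpha). \tag{7}$$

*Step 2: The lowest curves are flat.* Let $\bar\alpha=\max\operatorname{supp}\nu$ and $\bar k=B'(\bar\alpha)$. By (7), $C(s_k)=\max C$ for every $k<\bar k$. Replace these curves by their average $P(\bar k,\cdot)/\bar k$. The result is a price surface, and its cost term is no larger.

By concavity of $\pi$, profit rises strictly unless $w_k(g)$ is constant in $k<\bar k$ for almost every $g<y_0$. The constant must be $y_0$. Thus $D(\bar k,\cdot)$ vanishes on $[0,y_0]$, and hence everywhere.

It follows that $A_u(s_0)\ge B(\bar\alpha)+\bar k(s_0-\bar\alpha)$. Because $N\ge2$, the function $B$ is strictly concave, so feasibility forces $\bar\alpha=s_0$. In summary,
$$s_0\in\operatorname{supp}\nu,\qquad w_k\equiv y_0\ \text{ for }k<k_0.$$

*Step 3: An upper bound on the shadow cost.* Let $k^*\ge k_0$ be the largest $k$ with $D(k,\cdot)\equiv0$. Since $k^*s_0\le B(s_0)<s_0$, we have $k^*<1$. For $k>k^*$, concavity makes $D(k,\cdot)$ positive on $(0,1)$.

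Thus, for every $g\in(0,1)$, the right derivative of $u(\cdot,g)$ at $y_0$ is $k^*$. Also $u\ge k^*(y-y_0)^+$. Dominated convergence gives, as $\tau\downarrow0$,
$$z(\tau):=\Pr(0<u\le\tau)=(2y_0+o(1))\,\tau/k^*.$$

Now raise every payment by $\tau$, replacing $u$ by $(u-\tau)^+$. This lowers $s_k$ by $z(\tau)$ for $k<k^*$ and does not raise any other $s_k$. Optimality for $\mathcal L$ gives the first inequality in
$$k^*[C(s_0)-C(s_0-z(\tau))]\le\Pi(\min\{u,\tau\})\le k^*[J(y_0)-J(y_0+\tau/k^*)].$$
The second follows from (2). Indeed, $\min\{u,\tau\}\ge\min\{k^*(y-y_0)^+,\tau\}$, with equality at $y=1$ for small $\tau$, and (2) puts negative weight everywhere else.

We have $J'(y_0)=0$ and $J''(y_0)=-2(3y_0+a)$. Since $z(\tau)$ is continuous,
$$C(s_0)-C(s_0-z)\le\Big(\frac{3y_0+a}{4y_0^2}+o(1)\Big)z^2\quad\text{as }z\downarrow0. \tag{8}$$
In particular, $\nu$ has no atom at $s_0$. There are therefore points $\alpha_n\in\operatorname{supp}\nu$ increasing strictly to $s_0$. Put
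$$k_n=B'(\alpha_n),\qquad \Delta_n=k_n-k_0,\qquad z_n=s_0-\alpha_n.$$

*Step 4: Introducing and withdrawing a lottery.* Fix $n$. Let $f(k)=\Delta_nk/k_0$ for $k\le k_0$, and let $f(k)=(k_n-k)^+$ otherwise. Let $b$ be continuous, with $b(0)=0$. Its slope is $1+5\Delta_n/k_0$ on $(0,k_0)$, $2\Delta_n/k_0$ on $(k_0,k_n)$, and zero afterward. Define
$$P^\varepsilon(k,g)=P(k,g)+\varepsilon\big\{f(k)[g-2D(k,g)/k_0]-b(k)\big\}.$$

For small $\varepsilon>0$, this is concave in $g$, with nonnegative slopes. For $k\le k_0$, the slope is $\varepsilon f(k)\le k/2$. For $k>k_0$, it is at most $(1-2\varepsilon f/k_0)k/2+\varepsilon f\le k/2$.

The curves with $k<k_0$ fall by $\varepsilon[1+(5-g)\Delta_n/k_0]$. Those with $k_0<k<k_n$ fall by $\varepsilon d_k(g)$, where
$$d_k(g)=g+\frac2{k_0}\big[\Delta_n-D(k,g)+(k_n-k)e_k(g)\big]\in\Big[g,\ g+\frac{4\Delta_n}{k_0}\Big].$$
The higher curves do not move.

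On $(k_0,k_n)$, the function $w_k-\varepsilon d_k$ is nondecreasing in $k$, because $e_k$ and $D(k,g)$ are. The displacements also preserve the order of the curves at $k_0$ and at $k_n$. Hence $P^\varepsilon$ is a price surface.

Differentiate $\mathcal L$ at $\varepsilon=0^+$ using (3). Lowering the curves with $k<k_0$ has no cost, since $C$ is constant on $[s_0,1]$. By (6), their contribution to profit is $2\Delta_n\int g\,\sigma(g)\,dg$. This equals $2\int_{k_0}^{k_n}\!\int d_k\sigma\,dg\,dk$, because $\int_{k_0}^{k_n}d_k\,dk=\Delta_ng+2\Delta_n^2/k_0$. Optimality therefore requires
$$\int_{k_0}^{k_n}\!\!\int_0^1d_k\,[\sigma-\pi_w(w_k,g)]\,dg\,dk\le\int_{k_0}^{k_n}\kappa(s_k)\int_0^1d_k\mathbf 1\{w_k>g\}\,dg\,dk. \tag{9}$$

*Step 5: Preliminary estimates.* Let $\lambda=-B''(s_0)>0$, and define
$$X_n=\int_{k_0}^{k_n}(s_0-s_k)\,dk,\qquad I_n=\int_0^{y_0}D(k_n,g)\,dg,\qquad r_n=\sup_{k<k_n,\,g}e_k(g).$$
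The constraint binds at $\alpha_n$ and at $s_0$. By (7),
$$X_n=k_nz_n-[B(s_0)-B(\alpha_n)]=(\lambda/2+o(1))z_n^2. \tag{10}$$

Concavity gives $D(k_n,g)\ge gD(k_n,1)$. By (3), it follows that
$$X_n\ge2I_n\ge y_0^2D(k_n,1).$$
For $n>n'$, monotonicity of the curves gives $r_n\le D(k_{n'},1)/(k_{n'}-k_n)$. Since $X_{n'}\le z_{n'}\Delta_{n'}$, we obtain $\limsup_nr_n\le z_{n'}/y_0^2$ for every $n'$. Thus $r_n\to0$. Formula (3) also gives $X_n\le2I_n+2r_nD(k_n,1)$, so
$$I_n=(1/2+o(1))X_n.$$

For $g\ge y_0$, let $L(g)$ be the measure of $\{k\in(k_0,k_n):w_k(g)>g\}$. Consider the Lipschitz function
$$S(g)=\int_{k_0}^{k_n}(w_k(g)-g)^+dk=\max_{k_0\le k\le k_n}\{D(k_n,g)-D(k,g)-(k_n-k)(g-y_0)\}.$$
The maximum is attained at $k=k_n-L(g)$. By concavity, the slope of $D(k,\cdot)$ at $g\ge y_0$ is at most $D(k_n,1)/y_0$. Hence $S'\ge-L-D(k_n,1)/y_0$ almost everywhere.

Now $S(y_0)=D(k_n,y_0)\ge I_n/y_0$ and $S(y_0+r_n)=0$. Integration yields
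$$\int_{y_0}^1L(g)\,dg\ge I_n/y_0-o(X_n). \tag{11}$$

*Step 6: The contradiction.* By (4),
$$\sigma(g)-\pi_w(w_k,g)=3\big(\max\{w_k,g\}-\max\{y_0,g\}\big)+a\mathbf 1\{y_0\le g<w_k\}\ge0.$$
Since $d_k\ge g$, the left side of (9) is at least
$$3\int_0^{y_0}gD(k_n,g)\,dg+ay_0\int_{y_0}^1L(g)\,dg.$$
The function $D(k_n,\cdot)$ is nondecreasing, so the first integral is at least $y_0I_n/2$ by Chebyshev's integral inequality. With (11), the left side of (9) is at least
$$\big(3y_0+2a-o(1)\big)X_n/4.$$

On the right side of (9), the inner integral is at most $y_0^2/2+o(1)$. By (7), $s_k\ge\alpha_n$ for $k<k_n$. Moreover, if $\alpha\in\operatorname{supp}\nu$ and $s_k<\alpha$, then $k\ge B'(\alpha)$. Therefore
$$\int_{k_0}^{k_n}\kappa(s_k)\,dk\le\int_{(\alpha_n,s_0]}\frac{k_n-B'(\alpha)}{\alpha}\,d\nu(\alpha)=(\lambda+o(1))\,[C(s_0)-C(\alpha_n)].$$
By (8) and (10), the right side of (9) is at most
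$$\big(3y_0+a+o(1)\big)X_n/4.$$
Since $X_n>0$, letting $n\to\infty$ gives $3y_0+2a\le3y_0+a$. This contradicts $a>0$. ∎

## B Proofs for exact optimality

I use the fact that a continuous function is nondecreasing exactly when its lower right Dini derivative is everywhere nonnegative.

**Lemma 3 (Rent inequality).** *Suppose Assumption 1 holds and every $G_\psi$ is nondecreasing on $[z_1,z_2]\subset(\underline t,\bar t)$. For $u\in\mathcal U\cap C^1$, let $M(z)=h(z)\mathbb E[\rho u\mid t=z]$. Then*
$$\mathbb E\big[(x\cdot\nabla u-u-\varphi(t)Q_u)\mathbf 1\{z_1<t<z_2\}\big]\le M(z_2)-M(z_1).$$

*Proof.* Let $\psi_z(\omega)=u(m+z\mathbf 1-\omega)$, which belongs to $\Psi$. For $z'>z$, monotonicity of $G_{\psi_z}$ gives
$$M(z')-M(z)\ge h(z')\mathbb E[\rho(\psi_{z'}-\psi_z)\mid t=z']+T_{\psi_z}(z')-T_{\psi_z}(z).$$
Divide by $z'-z$ and let $z'\downarrow z$. The integrands are bounded and converge locally uniformly, so Assumption 1 applies. The lower right Dini derivative of $M$ is at least
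$$h(z)\mathbb E[\rho Q_u-u-\ell\cdot\nabla u\mid t=z].$$
This bound is continuous in $z$. Since $x\cdot\nabla u=(t+m_i)Q_u-\ell\cdot\nabla u$, it equals $h(z)\mathbb E[x\cdot\nabla u-u-\varphi Q_u\mid t=z]$. Integration proves the claim. ∎

**Proof of Theorem 2.** Statement 3 implies statement 1. Throughout, the exclusive-buyer auction has utility $u_0=U(t)$, where $U=0$ for $t\le0$ and $U'=H^{N-1}$ for $t>0$. Integration by parts gives $\Pi(u_0)=\mathbb E[\varphi H^{N-1}\mathbf 1\{t>0\}]$.

*Statement 2 implies statement 3.* Let $u\in\mathcal U\cap C^1$. Since $G_{\psi_z}(z)\le0$, we have $M(z)\le T_{\psi_z}(z)=O((1+z)\bar H(z))$. This bound tends to zero as $z\uparrow\bar t$. Lemma 3 and Condition 3 give
$$\Pi(u)\le\mathbb E[\varphi(t)Q_u\mathbf 1\{t>0\}].$$
Mollification extends this inequality to all of $\mathcal U$.

By Condition 1, $\varphi(t)\mathbf 1\{t>0\}$ is a nonnegative mixture of indicators of the events $\{t>z\}$ with $z\ge0$. For feasible $u$,
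$$\mathbb E[Q_u\mathbf 1\{t>z\}]\le B(\bar H(z))=\mathbb E[H^{N-1}\mathbf 1\{t>z\}].$$
Hence $\Pi(u)\le\Pi(u_0)$.

*Statement 1 implies Condition 1.* Among mechanisms whose utility depends only on $t$, profit is expected virtual surplus with virtual value $\varphi$. If $\varphi(0)\ne0$, moving the reserve is profitable. If $\varphi$ is not nondecreasing above zero, pooling an interval is profitable (Myerson, 1981), because $H^{N-1}$ is strictly increasing.

*Statement 1 implies Conditions 2 and 3.* Take $\psi\in\Psi$ and a $C^1$ function $\theta\ge0$ on $[0,\bar t)$ that is constant beyond some $b\in(0,\bar t)$. Let $\xi(x)=\theta(0)\psi(m-x)$, which belongs to $\mathcal U$. Define
$$\beta(z)=\int_0^z\theta'(s)\mathbb E[\psi(\omega)\mid t=s]\,ds,\qquad Y(z,\omega)=\theta(z)\psi(\omega)-\beta(z).$$
Then $Y_z$ is bounded on $\omega\ge0$, vanishes for $z\ge b$, and satisfies $\mathbb E[Y_z(t,\omega)\mid t]=0$. Writing $\tilde x=x-m$, set
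$$u_\varepsilon(x)=\max\Big\{\varepsilon\xi(x),\ \sup_{0\le z<\bar t,\ j}\big[U(z)+U'(z)(\tilde x_j-z)+\varepsilon Y(z,\tilde x_j\mathbf 1-\tilde x)\big]\Big\},$$
where $U'(0)=H(0)^{N-1}>0$.

Each bracket is convex in $x$, and its partial derivatives sum to $U'(z)$. For small $\varepsilon$, the bound $U'\ge U'(0)$ makes each bracket nondecreasing in $x$ and makes $j=i$ the best index. Thus $u_\varepsilon\in\mathcal U$, and the supremum reduces to
$$\sup_z\,[U(z)+U'(z)(t-z)+\varepsilon Y(z,\omega)].$$

The derivative of this objective in $z$ is $U''(z)(t-z)+\varepsilon Y_z$. Fix $b'\in(b,\bar t)$. The function $U''$ is continuous and positive on $[0,b']$. For $t>0$, every maximizer therefore satisfies $z_\varepsilon=t+O(\varepsilon)$ uniformly, and $z_\varepsilon=t$ when $t>b'$.

For $t>0$, the choice $z=0$ already yields at least $\varepsilon\xi$. The first-order condition then gives
$$Q_{u_\varepsilon}=U'(t)+\varepsilon Y_z(t,\omega)+o(\varepsilon),\qquad u_\varepsilon=U(t)+\varepsilon Y(t,\omega)+o(\varepsilon). \tag{12}$$
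The remainders are $o(\varepsilon)$ pointwise and $O(\varepsilon)$ uniformly.

For $t<0$, the supremum is at most $U'(0)t+\varepsilon Y(0,\omega)+O(\varepsilon^2)$, whereas $\varepsilon\xi\ge\varepsilon Y(0,\omega)-O(\varepsilon|t|)$. Hence $u_\varepsilon=\varepsilon\xi$ outside a band of scores of probability $O(\varepsilon^2)$. Profit and allocation are bounded on that band.

Dominated convergence now gives $\Pi(u_\varepsilon)-\Pi(u_0)=\varepsilon\Gamma+o(\varepsilon)$, where
$$\Gamma=\mathbb E[(x\cdot\nabla\xi-\xi)\mathbf 1\{t<0\}]+\mathbb E\big[((t+m_i)Y_z+\ell\cdot\nabla_\omega Y-Y)\mathbf 1\{t>0\}\big].$$
Because $\mathbb E[Y_z\mid t]=0$, we may replace $t+m_i$ by $\rho$. The terms in $\beta$ then cancel, since $\mathbb E[\rho\mid t]=\bar H/h$. Integrating the remaining terms by parts yields
$$\Gamma=\mathbb E[(x\cdot\nabla\xi-\xi)\mathbf 1\{t<0\}]-\theta(0)T_\psi(0)+\int_0^{\bar t}\theta'(z)G_\psi(z)\,dz. \tag{13}$$

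It remains to restore feasibility. In (1), take $V=H(t)$. Let $\hat k=H(b')^{N-1}<1$. The constraint holds for $k\ge\hat k$, since only unperturbed types win with probability above $\hat k$. For $k<\hat k$, consider the two sides of the reserve separately.

- On $\{t<0\}$, we have $\varepsilon Q_\xi\le\mathbb E[H^{N-1}\mid t<0]$ for small $\varepsilon$. By Jensen's inequality, this region contributes a violation of at most $O(\varepsilon^2)$.
- On $\{t>0\}$, use (12) and
$$(U'+\varepsilon Y_z-k)^+\le(U'-k)^++\varepsilon Y_z\mathbf 1\{U'>k\}+\varepsilon|Y_z|\mathbf 1\{|U'-k|\le\varepsilon|Y_z|\}.$$
The middle term has mean zero. The last has mean $o(\varepsilon)$ uniformly in $k$, because $H(t)^{N-1}$ is atomless.

Thus (1) is violated by at most $o(\varepsilon)$, uniformly in $k<\hat k$. Multiplying $u_\varepsilon$ by $1-\eta$ lowers the left side of (1) by at least a fixed multiple of $\eta$ for all such $k$. This is because a positive mass of unperturbed types wins with probability bounded away from $\hat k$ from above. Some $\eta=o(\varepsilon)$ therefore restores feasibility, at a profit loss of $o(\varepsilon)$. Optimality gives $\Gamma\le0$.

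If $\theta(0)=0$, then (13) gives $\int\theta'G_\psi\le0$. Compactly supported $\theta$ show that the continuous function $G_\psi$ is nondecreasing. Nondecreasing $\theta$ show that it is nonpositive. This is Condition 2.

Finally, given $u\in\mathcal U\cap C^1$, take $\psi(\omega)=u(m-\omega)$ and $\theta(0)=1$, so that $\xi=u$. Let $\theta$ decrease to zero over a shrinking interval. In the limit, (13) gives
$$\mathbb E[(x\cdot\nabla u-u)\mathbf 1\{t<0\}]\le T_\psi(0)+G_\psi(0),$$
which is Condition 3. ∎

**Remark 1 (Local necessity).** Suppose $\theta(0)=0$ and $\theta'$ is supported in a compact subset of an open interval $I\subset(0,\infty)$. The perturbation argument then uses positivity and continuity only on $I$. Away from the support of $\theta'$, we have $Y_z=0$ and the choice of $z$ is undisturbed. Wherever $\theta>0$, the slope $U'$ is bounded away from zero. Hence optimality for some $N\ge2$ implies $G_\psi\le0$ on any such $I$, even if Assumption 1 fails elsewhere.

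**Proof of Proposition 2.** With equal margins, $\rho=\bar H/h$ and $\ell=\omega$. Let $F(z)$ be the function in (5), and let $\psi^z(\omega)=\psi(\bar H(z)\omega)$. As $z'\downarrow z$,
$$F(z')-F(z)=\mathbb E[\psi^z\mid z']-\mathbb E[\psi^z\mid z]-(z'-z)\frac{h(z)}{\bar H(z)}\mathbb E[\omega\cdot\nabla\psi^z\mid z]+o(z'-z).$$
Expanding the definition of $G$ in the same way gives
$$G_{\psi^z}(z')-G_{\psi^z}(z)=\bar H(z')[F(z')-F(z)]+o(z'-z).$$
The class $\Psi$ is closed under rescaling its argument. Comparing Dini derivatives shows that all $G_\psi$ are nondecreasing on an interval exactly when all $F$ are. Since $|G_\psi|=O(\bar H)$, monotonicity up to $\bar t$ also implies $G_\psi\le0$.

For the last claim, apply Lemma 3 on $[z,0]$, use $M(z)\ge0$ and $\varphi\le0$, and let $z\downarrow\underline t$. ∎

## C Application proofs

**Proof of Proposition 3.** Write $x=a\mathbf 1+yW$, where $y=\max_jx_j-a$. Then $y$ has distribution function $y^K$, and $W\in[0,1]^K$ is independent of $y$. In terms of $y$,
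$$\varphi=a+y-R(y),\qquad R(y)=\frac{1-y^K}{Ky^{K-1}}.$$
This increases strictly from $-\infty$ to $a+1$. Let $y_0$ be its root. Any common margin other than $a+y_0$ is improved by moving it to $a+y_0$, so fix that margin. Assumption 1 and Condition 1 hold.

The scaled shortfall is $y(1-y^K)(\mathbf 1-W)$. Thus (5) holds exactly when $y(1-y^K)$ is nonincreasing on $[y_0,1)$. This is equivalent to $y_0^K\ge1/(K+1)$, and hence to $a\le0$.

It remains to verify Condition 3 when $a\le0$. Let $\bar u(y)=\mathbb E[u\mid y]$, so that $\bar u'(y)=\mathbb E[W\cdot\nabla u\mid y]$. Integration by parts gives
$$\mathbb E[(x\cdot\nabla u-u)\mathbf 1\{y<y_0\}]=(1-y_0^K)\bar u(y_0)-\bar u(0)+\mathbb E[(x-RW)\cdot\nabla u\,\mathbf 1\{y<y_0\}].$$
The first term is the right side of Condition 3. The other two are nonpositive, because $x-RW=a(\mathbf 1-W)+\varphi W\le0$ for $y<y_0$. Theorem 2 completes the proof. ∎

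**Proof of Proposition 4.** Suppose the auction is optimal. Let $x_j-m_j$ be uniform on $[l_j,r_j]$, and let $S$ be the area of the support. Put $r=\min\{r_1,r_2\}$ and $\Delta=m_1-m_2$. Since both versions are sold, $I=(\max\{l_1,l_2,0\},r)$ is nonempty, and Remark 1 applies on $I$.

For $z\in I$, there are positive constants $C_1,C_2$ such that
$$S\Pr(i=1,t>z)=C_1-\tfrac12(z-l_2)^2,\qquad S\Pr(i=2,t>z)=C_2-\tfrac12(z-l_1)^2.$$
Choose a convex nonincreasing Lipschitz $C^1$ function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Apply Remark 1 to $\psi=\chi(\omega_1/\eta)$, and let $\eta\downarrow0$. The term $\ell\cdot\nabla\psi$ concentrates on ties between the versions, and we obtain
$$(z-l_2)(z+m_1-\varphi(z))-S\Pr(i=1,t>z)+\Delta(r-z)\le0.$$
The analogous inequality holds for version 2, with $-\Delta$ in place of $\Delta$. By the definition of $\varphi$, the two left sides sum to zero, so both vanish. Solving each equation for $z-\varphi(z)$ gives, on $I$,
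$$\frac{C_1-\Delta(r-l_2)}{z-l_2}+\Delta-m_1-\frac{z-l_2}{2}=\frac{C_2+\Delta(r-l_1)}{z-l_1}-\Delta-m_2-\frac{z-l_1}{2}.$$

This is an identity of rational functions. If $l_1\ne l_2$, both numerators vanish. Then $C_1>0$ requires $\Delta>0$, whereas $C_2>0$ requires $\Delta<0$. Hence $l_1=l_2$.

The constant terms now give $\Delta=0$, and the numerators give $C_1=C_2$. The two versions are thus chosen with equal probability above $z$, which forces $r_1=r_2$. The margins and the net-value intervals therefore coincide. After rescaling, Proposition 3 gives the remaining necessary conditions and their sufficiency. ∎
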